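\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\title{The trigonometric moment problem in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every real trigonometric polynomial $P$, all trigonometric polynomials $Q$ such that $dQ$ is orthogonal to every power of $P$. If $P$ has minimal period $2\pi$, each solution is a sum of at most two polynomials in right factors of $P$. This proves a conjecture of \'Alvarez, Bravo and Christopher, who had checked it up to degree $15$.

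For complex Laurent polynomials the same description holds unless $P$ has a single indecomposable right factor, of degree $10$ or a perfect square. None of these degrees can be removed from the list of exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $Q$ be real trigonometric polynomials, and consider the Abel equation
\begin{equation}\label{eq:abel}
y'=P'(\theta)y^2+\epsilon Q'(\theta)y^3 .
\end{equation}
Equations of this kind arise from the center-focus problem for planar vector fields \cite{Che}. When $\epsilon=0$, all small solutions are periodic. By the work of Briskin, Fran\c{c}oise and Yomdin \cite{BFY}, this persists to first order in $\epsilon$ exactly when
\begin{equation}\label{eq:trig}
\int_0^{2\pi}P^k\,dQ=0,\qquad k=0,1,2,\ldots
\end{equation}
The trigonometric moment problem is to find all such $Q$ for a given $P$. Its analogue for polynomials on an interval was solved by Pakovich and Muzychuk \cite{PM}.

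The substitution $z=e^{i\theta}$ turns \eqref{eq:trig} into a question about Laurent polynomials:
\begin{equation}\tag{$A$}\label{A}
\oint_{|z|=1}P^k\,dQ=0,\qquad k=0,1,2,\ldots
\end{equation}
We always take $P$ to be \emph{proper}, that is, to have poles at both $0$ and $\infty$. The degree of a Laurent polynomial is its degree as a rational function, so trigonometric degree $n$ corresponds to degree $2n$.

Two sources of solutions are known. If $P=P_0(z^l)$, then a residue computation gives
\begin{equation}\tag{$B$}\label{B}
\oint_{|z|=1} P^k\,dQ=l\oint_{|z|=1} P_0^k\,dQ_0 ,
\end{equation}
where $Q_0(z^l)$ collects the terms of $Q$ with exponent divisible by $l$. It is therefore enough to treat \emph{reduced} $P$, meaning those which are not functions of $z^l$ for any $l>1$.

Next, call a Laurent (or real trigonometric) polynomial $W$ a \emph{right factor} of $P$ if $P$ is a polynomial in $W$. We count $P$ itself as a right factor, and regard $W$ and $\lambda W+c$, $\lambda\ne0$, as equivalent. A right factor is \emph{indecomposable} if it has no right factor of smaller degree. The forms $P^k\,dQ$ are exact whenever $Q$ satisfies the \emph{weak composition condition}
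\begin{equation}\tag{$C$}\label{C}
Q=Q_1(W_1)+\dots+Q_r(W_r),\qquad Q_i\in\C[z],
\end{equation}
with $W_1,\dots,W_r$ right factors of $P$.

\'Alvarez, Bravo and Christopher conjectured that \eqref{B} and \eqref{C} account for all solutions when $P$ is real \cite[Conjecture~6.2]{ABC}. They checked this up to trigonometric degree $15$ by a computer search through the transitive groups, and proved it in odd prime degree. Pakovich settled the case of generic $P$ \cite{Prat} and classified the double decompositions of real trigonometric polynomials \cite{Ptrig}. As far as we know the conjecture has remained open; see also \cite[\S5]{BPY}. For complex $P$ the statement is false. Counterexamples of degrees $9$, $10$ and $16$ are given in \cite{PPZ,ABC}, and \cite{ABC} counts the possible exceptional monodromy groups up to degree $30$.

As in those papers, we translate the problem into a question about the permutation module of the monodromy group. We then fix a minimal block system and study the subgroup fixing all its blocks. Blocks of size two or four are treated by a signed version of the method of Schur and Wielandt \cite{Wie}, whose unsigned form underlies \cite{PM}. For larger blocks, an unexpected solution produces a symmetric design linking two blocks. The main step is to show, from the integrality of a character, that this design cannot exist. The reflection $z\mapsto1/\bar z$ and Wielandt's theorem on dihedral groups were brought into the problem in \cite{ABC}.

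Our first result solves the real problem. Its proof uses neither computer calculations nor the classification of finite simple groups.

\begin{theo}\label{theo:real}
Let $P$ and $Q$ be real trigonometric polynomials of arbitrary degrees, and let $P$ have minimal period $2\pi$.
\begin{enumerate}
\item Suppose there is no $\theta_0$ with $P(\theta_0+\theta)\equiv P(\theta_0-\theta)$, and let $W$ be a right factor of $P$ of least degree. Then \eqref{eq:trig} holds if and only if $Q$ is a polynomial in $W$.
\end{enumerate}
Otherwise, translate $\theta$ so that $P$ is an even function.
\begin{enumerate}\setcounter{enumi}{1}
\item If no right factor of $P$ is an odd function, then \eqref{eq:trig} holds if and only if $Q$ is even.
\item If $P$ has odd right factors, let $W$ be one of least degree. Then \eqref{eq:trig} holds if and only if $Q=Q_1(\cos\theta)+Q_2(W)$ for some real polynomials $Q_1,Q_2$.
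\end{enumerate}
\end{theo}

A non-constant $P$ of smaller period is brought to this form by one application of \eqref{B}, so the conjecture holds in every degree. Theorem~\ref{theo:real} is deduced from the following statement, which also covers most complex $P$.

\begin{theo}\label{theo:main}
Let $P$ be a proper reduced Laurent polynomial. Up to equivalence, $P$ has at most two indecomposable right factors, and if it has two then one of them has degree two. Assume that either
\begin{enumerate}
\item[(a)] $P$ is real on the unit circle, or
\item[(b)] $P$ has an indecomposable right factor whose degree is neither $10$ nor a perfect square.
\end{enumerate}
Then $Q$ satisfies \eqref{A} if and only if it is a sum of polynomials in the indecomposable right factors of $P$.
\end{theo}

In particular, \eqref{B} and \eqref{C} give all solutions when $\deg P$ is squarefree and not divisible by $10$. Part (b) depends on the classification of finite simple groups, through theorems of M\"uller and Kantor. In Section~\ref{sec:complex} we show that each degree excluded in (b) does carry exceptions. We do not classify those exceptions.

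\section{Preliminaries: right factors of $P$ and minimal blocks of $G_P$}

From now on $P$ is proper and reduced, with poles of order $n$ at $\infty$ and $m$ at $0$. Fix a large real number $t_0$ and put $\Omega=P^{-1}(t_0)$. This fiber has two \emph{sides}: the set $\Omega_+$ of the $n$ points near $\infty$, and the set $\Omega_-$ of the $m$ points near $0$. The monodromy group $G_P$ is transitive on $\Omega$. The circle $|t|=t_0$ gives an element $\sigma\in G_P$ whose cycles are the two sides. We write $C=\langle\sigma\rangle$.

By a \emph{system} we mean a $G_P$-invariant partition of $\Omega$ into blocks of more than one point; the partition $\{\Omega\}$ is allowed. A system is \emph{minimal} if no other system refines it. The following facts are standard; see \cite[\S2]{ABC} or \cite{Pdec}.

\begin{lema}\label{lema:systems}
\begin{enumerate}
\item Sending $W$ to the partition of $\Omega$ into fibers of $W$ is a bijection from classes of right factors to systems. A right factor $W'$ is a polynomial in $W$ if and only if the system of $W$ refines that of $W'$. The monodromy group of $W$ is the group induced on a block by its stabilizer.
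\item Every block of a system meets both sides. Hence, if there are $d$ blocks, $C$ permutes them transitively, and each is the union of two orbits of $\langle\sigma^d\rangle$, of lengths $n/d$ and $m/d$.
\end{enumerate}
\end{lema}

Thus minimal systems correspond to indecomposable right factors. A right factor of degree two is equivalent to some $z+c/z$. Its blocks are the orbits of the involution $\iota(z)=c/z$, which commutes with $G_P$ and exchanges the sides. In that case $n=m$.

We need one consequence of the classification of double decompositions of Laurent polynomials, due to Pakovich \cite{Pdec} and Zieve \cite{Zie}. It is the case of \cite[Theorem~3.2]{Ptrig} in which the common inner factor has degree one.

\begin{theo}\label{theo:ritt}
Let $W_1,W_2$ be right factors of a proper Laurent polynomial, with $\C(W_1,W_2)=\C(z)$. Up to order and equivalence, either $W_2=z^j+cz^{-j}$ for some $j\geq1$, or $\deg W_1=4$, $\deg W_2=6$ and $(W_1^2-1)^3=W_2^3(3W_2-4)$.
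\end{theo}

\begin{lema}\label{lema:minimal}
There is at most one system with blocks of size two, and at most one minimal system $\B$ with larger blocks. If both exist, then $\iota$ permutes the blocks of $\B$ and fixes none of them.
\end{lema}

\begin{proof}
Suppose there were two involutions $\iota\neq\iota'$. The orbits of $\iota\iota'$ would form a system with each block inside one side, contrary to Lemma~\ref{lema:systems}.

Two distinct minimal systems have no common refinement other than the partition into points, so Theorem~\ref{theo:ritt} applies to their right factors. In its second alternative, $3W_2-4$ is the cube of a Laurent polynomial of degree two, so $W_2$ is decomposable. Hence the first alternative holds, and $j=1$ because $P$ is reduced.

Finally, let $\B$ have $d$ blocks, of size $N>2$. Then $\iota\B$ is also a system with $d$ blocks. Each orbit of $\langle\sigma^d\rangle$ has $N/2>1$ points and lies in a block of both systems, so $\iota\B=\B$ by minimality. If $\iota$ fixed one block it would fix them all, and its orbits would refine $\B$.
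\end{proof}

This proves the first assertion of Theorem~\ref{theo:main}. We also use two classical theorems \cite[Theorems~25.3 and 25.6]{Wie}.

\begin{theo}[Schur, Wielandt]\label{theo:SW}
A primitive group is doubly transitive if it contains a regular cyclic subgroup of composite order, or a regular dihedral subgroup.
\end{theo}

\begin{lema}\label{lema:normal}
Let $H$ be doubly transitive of degree $N>2$, and let $H_0$ be a normal subgroup containing an element $h$ with at most two cycles. Then $H_0$ is primitive, unless $N=4$ and $h$ is a double transposition.
\end{lema}

\begin{proof}
The group $H_0$ is transitive, and the orbits of a point stabilizer on the remaining points have equal length. By \cite[Theorem~10.4]{Wie}, it is primitive, regular or a Frobenius group. In the last two cases the identity and the fixed-point-free elements of $H_0$ form a regular normal subgroup of $H$, which is an elementary abelian $p$-group. If $h$ fixes a point, then $H_0$ is doubly transitive. If not, $h$ has order $p$. Then either $N=p$ and $H_0$ is primitive, or $N=2p$, which forces $p=2$.
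\end{proof}

\section{A criterion for the weak composition condition}

Let $M=\Q^\Omega$, with orthonormal basis $(e_\omega)_{\omega\in\Omega}$. For a system $\B$, let $M_\B$ be the space of functions constant on its blocks. Let $v\in M$ take the value $1$ on $\Omega_+$ and $-n/m$ on $\Omega_-$, and let $V$ be the $G_P$-module generated by $v$. By Lemma~\ref{lema:systems}, $v$ has sum zero on every block, so $M_\B\subseteq V^\perp$. We consider the following variant of the criterion of \cite{ABC}:
\begin{equation}\tag{$C^*$}\label{C*}
V^\perp=\sum_{\B\ \mathrm{minimal}}M_\B .
\end{equation}
The next proposition is one half of \cite[Proposition~3.1]{ABC}; see also \cite{Prat}.

\begin{prop}\label{prop:cycle}
For $t$ near $t_0$, let $z_\omega(t)$, $\omega\in\Omega$, be the roots of $P(z)=t$. If $Q$ satisfies \eqref{A}, then the vector $q(t)=(Q(z_\omega(t)))_{\omega\in\Omega}$ is orthogonal to $V$.
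\end{prop}

\begin{proof}
Let $q_\pm(t)$ be the sum of the coordinates of $q(t)$ over $\Omega_\pm$. For large $t$, expansion in powers of $1/t$ and the residue theorem give
\[
0=\frac1{2\pi i}\oint_{|z|=1}\frac{dQ}{P-t}=q_-'(t)+\operatorname{Res}_{z=0}\frac{dQ}{P-t}.
\]
The residue is a polynomial in $t$, since only finitely many terms of $\sum_jt^jP^{-j-1}dQ$ have a pole at $0$. So $q_-$ is a polynomial, and is unchanged by analytic continuation. Averaging over $G_P$ gives $q_-=\frac m{n+m}(q_++q_-)$. Hence $q(t)$ is orthogonal to $v$, and by continuation to all translates of $v$.
\end{proof}

\begin{prop}\label{prop:criterion}
If \eqref{C*} holds, then $Q$ satisfies \eqref{A} if and only if it is a sum of polynomials in the indecomposable right factors of $P$.
\end{prop}

\begin{proof}
Such sums are solutions. Conversely, let $Q$ be a solution. Suppose there is a single minimal system $\B$, with right factor $W$. Then $q(t)\in M_\B\otimes\C$, so $Q$ is constant on the fibers of $W$ and is a rational function of $W$. This function is a polynomial, because $W$ maps $\C\setminus\{0\}$ onto $\C$.

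Suppose instead that the minimal systems are $\B$ and the orbits of $\iota$. Write $Q=Q^++Q^-$ with $Q^\pm=\frac12(Q\pm Q\circ\iota)$. Then $Q^+$ is a polynomial in $z+c/z$. The vector attached to $Q^-$ is $\frac12(1-\iota)q(t)$. It lies in $M_\B\otimes\C$ by \eqref{C*}, since $\iota$ preserves $\B$. So $Q^-$ is a polynomial in $W$.
\end{proof}

\section{Main results}\label{sec:main}

It will be useful to enlarge the monodromy group. Call a permutation group $G$ of $\Omega$ \emph{admissible} if it contains $G_P$ and preserves $V$ and every minimal system. Any $G$-invariant partition with blocks of more than one point is then a system.

Fix an admissible group $G$ and a minimal system $\B$, with $d$ blocks of size $N$. Put
\[
\sigma_0=\sigma^d,\qquad C_0=\langle\sigma_0\rangle,\qquad Z=C/C_0,\qquad a=n/d,\qquad b=m/d .
\]
Label the blocks $\Delta_x$, $x\in Z$, so that $g\Delta_x=\Delta_{\bar gx}$ for $g\in C$ with image $\bar g\in Z$. The stabilizer of $\Delta_1$ is primitive on $\Delta_1$, and $\sigma_0$ acts there with two cycles, of lengths $a$ and $b$.

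Let $S_x$ be the space of functions supported on $\Delta_x$ with sum zero, and put $S=\bigoplus_xS_x=M_\B^\perp$. Then $V\subseteq S$. The restriction $v_x$ of $v$ to $\Delta_x$ spans the $C_0$-fixed subspace of $S_x$, and $gv_x=v_{\bar gx}$ for $g\in C$.

\subsection{Blocks of size two and four}

We view elements of the group algebra $\Q[Z]$ as functions on $Z$. Their pointwise product is written $X*Y$, and $XY$ is the product in the algebra.

\begin{lema}\label{lema:schur}
Let $Z$ be a finite cyclic group, and let $\cS$ be a unital subalgebra of $\Q[Z]$ such that $X*X'*X''\in\cS$ for all $X,X',X''\in\cS$. If $\cS$ contains an idempotent other than $0$ and $1$, then there are $0\ne Y\in\cS$ and $1\neq x\in Z$ with $xY=Y$.
\end{lema}

\begin{proof}
Call $X$ \emph{rational} if it is fixed by $\operatorname{Aut}(Z)$. Its value at an element then depends only on the order $j$ of that element, and we denote it by $X[j]$. Idempotents are rational. For a subgroup $L$, let $\cS_L$ consist of the rational elements of $\cS$ supported in $L$. It is a subalgebra closed under pointwise triple products. Choose $L$ minimal with $\cS_L\ne\Q$.

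We claim that $\cS_L$ has a basis $X_0=1,X_1,\ldots$ of $\{0,\pm1\}$-valued functions with disjoint supports. Let $X\ne0$ have minimal support, and scale it to take the value $1$. Then $X*X*X-X$ has smaller support and so vanishes. For any $Y\in\cS_L$, the restriction $X*X*Y$ of $Y$ to the support of $X$ is a multiple of $X$, again by minimality. We may therefore split off $X$ and continue by induction, beginning with $X=1$.

Let $\chi$ be a faithful character of $L$. For rational $X$ we have $\chi(X)=\sum_j\mu(j)X[j]$, where $j$ runs over the divisors of $|L|$ and $\mu$ is the M\"obius function. We claim that for some prime $p$ dividing $|L|$,
\begin{equation}\label{eq:chi}
\chi(X)=X[1]-X[p]\qquad\text{for all }X\in\cS_L .
\end{equation}
If $|L|$ is a power of $2$, this is clear. Otherwise let $p$ be an odd prime dividing $|L|$, and let $X$ be a basis element. Then
\[
X^p\equiv\sum_{x\in L}X(x)\,x^p\pmod p ,
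\]
and the right side is supported in the proper subgroup $L^p$. Write $X^p=\sum c_iX_i$, with $c_i$ integers. By the choice of $L$, no $X_i$ with $i\geq1$ is supported in $L^p$, so $p\mid c_i$ for $i\ge1$. Now let $x\in L$ have order $j>1$ prime to $p$. The coefficient of $x^p$ gives $X[j]+(p-1)X[jp]\equiv0\pmod p$. As the values lie in $\{0,\pm1\}$ and $p$ is odd, $X[j]=X[jp]$. The terms for $j$ and $jp$ therefore cancel in $\chi(X)$, which proves \eqref{eq:chi}.

Since $\dim\cS_L\geq2$, there is a nonzero $Y\in\cS_L$ with $\chi(Y)=0$. Then $\chi(Y^2)=0$, so $Y^2[p]=Y^2[1]$. Now $Y$ is invariant under inversion, so $Y^2(x)=\langle xY,Y\rangle$. For $x$ of order $p$ we get $\langle xY,Y\rangle=\langle Y,Y\rangle$, and hence $xY=Y$.
\end{proof}

Suppose that $n=m$ and $N\in\{2,4\}$. A \emph{halving} is a partition of a block into two sets of equal size. Each block has $N-1$ halvings. A halving $\alpha$ determines, up to sign, a vector $u_\alpha$ equal to $1$ on one part, $-1$ on the other and $0$ outside the block. These vectors form an orthogonal basis of $S$, which we may take to include the $v_x$. The group $G$ permutes them up to sign. It does so transitively, because a primitive group of degree four contains $A_4$.

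\begin{lema}\label{lema:monomial}
Let $n=m$ and $N\in\{2,4\}$, and suppose $V\ne S$. Then there are a nonzero $G$-submodule $U\subseteq S$ and $1\neq x\in Z$ such that the orthogonal projection $\pi\colon M\to U$ satisfies $\pi v_x=\pi v_1$.
\end{lema}

\begin{proof}
In the basis $(u_\alpha)$, the group $G$ acts by signed permutation matrices. Hence the matrices commuting with $G$ are closed under entrywise triple products. Such a matrix $T$ preserves $S^{C_0}=\bigoplus_x\Q v_x\cong\Q[Z]$ and commutes with $Z$. So it acts there as multiplication by some $Y_T\in\Q[Z]$, whose values are the entries of $T$ in the positions $(v_x,v_1)$. The $Y_T$ therefore form an algebra $\cS$ as in Lemma~\ref{lema:schur}.

Let $E$ be the orthogonal projection of $S$ onto $V$. The idempotent $Y_E$ is nonzero because $Ev=v$. If it were $1$, then $V$ would contain $v_1$, which generates $S$. So Lemma~\ref{lema:schur} gives $T$ and $x\ne1$ with $xY_T=Y_T\ne0$. Put $U=TS$. Then $x$ acts trivially on $U^{C_0}=T(S^{C_0})$. This space contains $\pi v_1$, so $\pi v_x=x\pi v_1=\pi v_1$.
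\end{proof}

\begin{prop}\label{prop:two}
If the only minimal system has blocks of size two, then $V=\{f\in M:\iota f=-f\}$. In particular \eqref{C*} holds.
\end{prop}

\begin{proof}
The assertion is that $V=S$. If not, apply Lemma~\ref{lema:monomial} with $G=G_P$. The point $\omega$ of $\Delta_y\cap\Omega_+$ satisfies $\pi e_\omega=\frac12\pi v_y$. So the classes of the relation $\pi e_\omega=\pi e_{\omega'}$ are not single points, and they form a system. By transitivity $\pi e_\omega\neq0$, so $\pi e_{\iota\omega}=-\pi e_\omega\ne\pi e_\omega$. The only minimal system thus fails to refine this system, which is impossible.
\end{proof}

\subsection{Doubly transitive kernels}

Let $K$ be the subgroup of $G$ fixing every block of $\B$; it contains $C_0$. In this subsection we assume that $N>2$ and that $K$ is doubly transitive on $\Delta_1$, and hence on each block. The $S_x$ are then absolutely irreducible $K$-modules.

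Call $x\in Z$ \emph{linked} if $S_x\cong S_1$ as $K$-modules, and \emph{matched} if $\Delta_x\cong\Delta_1$ as $K$-sets. Since $C$ normalizes $K$, the linked elements form a subgroup.

\begin{prop}\label{prop:matched}
If every linked element is matched, then \eqref{C*} holds.
\end{prop}

\begin{proof}
Write $\omega\sim\omega'$ if these points have the same stabilizer in $K$. This relation is $G$-invariant, and each class meets each block at most once. Whenever $S_x\cong S_y$, the hypothesis shows that $\sim$ defines a $K$-equivariant bijection $\Delta_x\to\Delta_y$.

Let $E$ be the orthogonal projection of $S$ onto $V$. By Schur's lemma, its component $S_x\to S_y$ is zero or is a scalar $c_{xy}$ times the map induced by this bijection. Define an operator $T$ on $M$ by
\[
Te_\omega=\sum c_{xy}\,e_{\omega'}\qquad(\omega\in\Delta_x),
\]
where the sum is over all $\omega'\sim\omega$ and $\Delta_y$ is the block of $\omega'$. Then $T$ commutes with $G$ and agrees with $E$ on $S$. In particular $Tv=v$. As $T$ respects the classes, it fixes the restriction $v_\Gamma$ of $v$ to any class $\Gamma$. So it is the identity on the $G$-module $V'$ generated by $v_\Gamma$, and therefore $S\cap V'\subseteq V$.

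If the classes are single points, then $V'=M$ and $V=S$, which gives \eqref{C*}. Otherwise they form a system not refined by $\B$. Let $W'$ be its right factor, which is proper and reduced. By Lemma~\ref{lema:minimal}, $\iota$ exists and the only indecomposable right factor of $W'$ has degree two. Proposition~\ref{prop:two}, applied to $W'$, shows that $V'$ contains every function on $\Gamma$ with $\iota f=-f$. By transitivity it contains every such function on $\Omega$. Hence $V$ contains the orthogonal complement of the sum of the two spaces in \eqref{C*}.
\end{proof}

We next examine what happens when this hypothesis fails.

\begin{lema}\label{lema:design}
Suppose that $x$ is linked but not matched.
\begin{enumerate}
\item The group $K$ has two orbits on $\Delta_1\times\Delta_x$. One of them, $R$, is the incidence relation of a symmetric $(N,\nu,\lambda)$ design with $1<\nu<N/2$. It is the intersection of $\Delta_1\times\Delta_x$ with a $G$-orbit of pairs.
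\item There is a nonzero integer $\delta$ with $\delta^2=\nu-\lambda=\nu(N-\nu)/(N-1)$.
\item Let $C_x$ be the preimage of $\langle x\rangle$ in $C$. The action of $C_0$ on $S_1$ extends to a representation $\rho$ of $C_x$ over $\Q$ fixing $v_1$, whose character $\psi$ satisfies
\begin{equation}\label{eq:trace}
\delta\,\psi(g)=a\,\epsilon_+(g)+b\,\epsilon_-(g)-\nu\qquad\text{whenever }\bar g=x .
\end{equation}
Here $\epsilon_\pm(g)=1$ if $(\omega,g\omega)\in R$ for $\omega\in\Delta_1\cap\Omega_\pm$, and $\epsilon_\pm(g)=0$ otherwise.
\end{enumerate}
\end{lema}

\begin{proof}
The permutation characters of $K$ on $\Delta_1$ and $\Delta_x$ have inner product $2$, so there are two orbits. Choose one, $R$, of valency $\nu\le N/2$. Then $\nu>1$ because $x$ is not matched. Regard $R$ as a matrix, mapping functions on $\Delta_x$ to functions on $\Delta_1$. By double transitivity, $RR^{\mathsf T}$ and $R^{\mathsf T}R$ both equal $(\nu-\lambda)I+\lambda J$, where $J$ is the all-ones matrix and $\lambda=\nu(\nu-1)/(N-1)$ is an integer. This gives the design.

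If $N=2\nu$, then $2\nu-1$ divides $\nu(\nu-1)$, which is impossible for $\nu>1$. So the two orbits have different sizes. Any element of $G$ fixing both blocks normalizes $K$, and hence preserves $R$. This proves (1).

Since $R$ commutes with $C_0$, we have $Rv_x=\delta v_1$ for some $\delta\in\Q$. Comparing lengths gives $\delta^2=\nu-\lambda$, and (2) follows.

For $y\in\langle x\rangle$, let $\phi_y\colon S_y\to S_1$ be the unique $K$-isomorphism with $\phi_yv_y=v_1$. Then $R=\delta\phi_x$ on $S_x$. For $g\in C_x$, uniqueness gives $\phi_{\bar g}\,g\phi_yg^{-1}=\phi_{\bar gy}$. Hence $\rho(g)=\phi_{\bar g}\,g$ is a representation on $S_1$ which extends that of $C_0$ and fixes $v_1$. If $\bar g=x$, the trace of $Rg$ on $\Q^{\Delta_1}$ is the number of $\omega\in\Delta_1$ with $(\omega,g\omega)\in R$. This condition depends only on the $C_0$-orbit of $\omega$, so the trace is $a\epsilon_+(g)+b\epsilon_-(g)$. The constant functions contribute $\nu$, and $S_1$ contributes $\delta\psi(g)$.
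\end{proof}

Call $G$ \emph{balanced} if $n=m$ and, for each $g\in C$, all the pairs $(\omega,g\omega)$ with $\omega\in\Omega$ lie in one $G$-orbit.

\begin{prop}\label{prop:balanced}
If $G$ is balanced, then every linked element is matched.
\end{prop}

\begin{proof}
Suppose $x$ is linked but not matched, and keep the notation of Lemma~\ref{lema:design}. Now $a=b=|C_0|$, and $\epsilon_+=\epsilon_-$ by part (1) of that lemma. Fix $g$ with $\bar g=x$, and let $A=\{h\in C_0:\epsilon_+(gh)=1\}$. Then \eqref{eq:trace} reads
\begin{equation}\label{eq:twovalues}
\delta\,\psi(gh)=2a\,1_A(h)-\nu,\qquad h\in C_0 .
\end{equation}

\emph{Step 1: parameters.} The mean of $\psi$ over $gC_0$ is the trace of $\rho(g)$ on $\Q v_1$, which is $1$. So $\delta=2|A|-\nu$. Write $\delta=\eta s$ with $s>0$ and $\eta=\pm1$. Since $s^2\le\nu$ and $\nu>1$, we have $s<\nu$, and so $0<|A|<\nu<a$. Both values therefore occur in \eqref{eq:twovalues}. As $\psi$ is integer-valued, $\alpha=\nu/s$ and $\beta=(2a-\nu)/s$ are integers. They satisfy
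\[
1<\alpha<\beta,\qquad \alpha\beta+1=2a=s(\alpha+\beta).
\]
Hence $\alpha$ and $\beta$ are odd, $\alpha\ge3$, $s\geq2$ and $s\mid a$. Also
\[
|A|=\tfrac s2(\alpha+\eta),\qquad a-|A|=\tfrac s2(\beta-\eta).
\]

Each nontrivial character $\chi$ of $C_0$ occurs twice in $S_1\otimes\C$. Let $\zeta_\chi,\zeta'_\chi$ be the eigenvalues of $\rho(g)$ on the $\bar\chi$-eigenspace. They are roots of unity. The order of their ratio divides the order of $x$, because $C_0$ acts on this space by scalars. Their sum is $\frac1a\sum_h\psi(gh)\chi(h)$. Writing $\chi(A)=\sum_{h\in A}\chi(h)$, we obtain from \eqref{eq:twovalues}
\begin{equation}\label{eq:fourier}
\chi(A)=\tfrac\delta2(\zeta_\chi+\zeta'_\chi).
\end{equation}
Parseval's identity $\sum_{\chi\ne1}|\chi(A)|^2=|A|(a-|A|)$ becomes
\begin{equation}\label{eq:parseval}
\sum_{\chi\ne1}|\zeta_\chi+\zeta'_\chi|^2=(\alpha+\eta)(\beta-\eta)\geq(\alpha-1)(\beta+1)>\tfrac23(\alpha\beta+1)=\tfrac43a .
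\end{equation}

\emph{Step 2: $A$ is not invariant under any subgroup of $C_0$ of order at least three.} If it were, fewer than $a/3$ terms of the sum in \eqref{eq:parseval} would be nonzero. Each is at most $4$, a contradiction.

\emph{Step 3: if $p$ is an odd prime dividing $s$, or if $p=2$ and $4\mid s$, then $A$ is invariant under the subgroup of order $p$.} By \eqref{eq:fourier}, $\chi(A)$ is divisible by $p$ as an algebraic integer for every $\chi\ne1$. The conclusion is now a case of Ma's lemma \cite{Ma}, whose proof we recall.

Write $C_0=\langle y\rangle\times C'$, where $y$ has order $p^j>1$ and $p\nmid|C'|$. For $c\in C'$ put $f_c(X)=\sum_{0\le i<p^j}1_A(cy^i)X^i$, and let $\xi$ be a primitive $p^j$-th root of unity. Fourier inversion on $C'$ shows that $f_c(\xi)\in p\mathbb Z[\xi]$. So modulo $p$, $f_c$ is the product of the cyclotomic polynomial $\sum_{0\le i<p}X^{ip^{j-1}}$ and a polynomial of degree less than $p^{j-1}$. The coefficients of $f_c$ are thus $p^{j-1}$-periodic modulo $p$. Being $0$ or $1$, they are periodic.

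\emph{Step 4: conclusion.} By Steps 2 and 3, $s$ is a power of $2$. Then $a$ is even and $\alpha\beta\equiv3\pmod4$. Hence $4\mid\alpha+\beta$, and so $4\mid a$.

Suppose that $x$ has even order. If $\bar g'=x$, the $2$-part of $g'$ lies outside $C_0$. As $C$ is cyclic, multiplying $g'$ by a $2$-element of $C_0$ does not change its order. A rational character of a cyclic group depends only on the order of its argument. So by \eqref{eq:twovalues}, $A$ is invariant under the Sylow $2$-subgroup of $C_0$. This contradicts Step~2.

Suppose that $x$ has odd order. Then $\zeta_\chi/\zeta'_\chi$ has odd order, so $\chi(A)\ne0$ for all $\chi$. Hence $A$ is not invariant under the subgroup of order two, and Step~3 gives $s=2$. Now $(\alpha-2)(\beta-2)=3$, so $\alpha=3$, $\beta=5$, $a=8$, and $|A|=3+\eta$ is even. Each $\chi(A)$ is a sum of an even number of eighth roots of unity. It is therefore divisible by $1-e^{2\pi i/8}$ and is not a unit. But $1+\xi$ is a unit whenever $\xi\neq1$ is a root of unity of odd order. So \eqref{eq:fourier} forces $\zeta_\chi=\zeta'_\chi$ for all seven nontrivial $\chi$. The sum in \eqref{eq:parseval} is then $28$, whereas $(3+\eta)(5-\eta)\le16$.
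\end{proof}

\subsection{Right factors of degree two}

\begin{theo}\label{theo:even}
If $P$ has a right factor of degree two, then \eqref{C*} holds.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:two} we may assume that there is a minimal system $\B$ with $N>2$. Put $G=\langle G_P,\iota\rangle$. This group is admissible, by Lemma~\ref{lema:minimal} and because $\iota$ acts on $V$ as $-1$. It is balanced, since $C$ is transitive on each side, while $\iota$ commutes with $C$ and exchanges the sides.

On the set of blocks, $\iota$ is a nontrivial involution commuting with the regular action of $Z$. So $d$ is even and $\iota$ acts there as $\sigma^{d/2}$ does. Thus $\kappa=\sigma^{d/2}\iota$ lies in $K$. It exchanges the sides and $\kappa^2=\sigma_0$, so it is an $N$-cycle on $\Delta_1$. As $N=2a$ is composite, the stabilizer of $\Delta_1$ is doubly transitive on $\Delta_1$ by Theorem~\ref{theo:SW}. By Lemma~\ref{lema:normal}, $K$ is primitive on $\Delta_1$, and hence doubly transitive by Theorem~\ref{theo:SW} again. Propositions~\ref{prop:balanced} and~\ref{prop:matched} complete the proof.
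\end{proof}

\section{Laurent polynomials of arbitrary degree}\label{sec:complex}

For complex $P$ we replace Proposition~\ref{prop:balanced} by two classification theorems. The first statement is read off from the list in \cite[Theorem~3.3]{Mul}, and the second is the main theorem of \cite{Kan}.

\begin{theo}[M\"uller]\label{theo:muller}
Let $H$ be a primitive group of degree $N$ containing an element with exactly two cycles, of lengths $a\le b$.
\begin{enumerate}
\item If $N$ is neither $10$ nor a perfect square, then $H$ is doubly transitive.
\item If $H=\mathrm{P\Gamma L}_r(q)$ with $r\ge3$, acting on the points of projective space, then $a=b$ or $(r,q,a,b)=(3,4,7,14)$.
\item If $N=176$, then $H$ contains the alternating group.
\end{enumerate}
\end{theo}

\begin{theo}[Kantor]\label{theo:kantor}
Consider a symmetric $(N,\nu,\lambda)$ design with $1<\nu<N/2$ whose automorphism group is doubly transitive on points. Then it is the design of points and hyperplanes of a projective space of dimension at least two, or $(N,\nu,\lambda)$ is $(11,5,2)$ or $(176,50,14)$, or $N$ is a power of $4$.
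\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:main} under hypothesis (b)]
By Proposition~\ref{prop:criterion} it suffices to prove \eqref{C*}. By Theorem~\ref{theo:even} we may assume that there is a minimal system $\B$ whose block size $N>2$ is neither $10$ nor a square. Take $G=G_P$. Replacing $z$ by $1/z$ if necessary, assume $a\le b$. By Theorem~\ref{theo:muller}, the stabilizer of $\Delta_1$ is doubly transitive on $\Delta_1$. By Lemma~\ref{lema:normal}, $K$ is primitive on $\Delta_1$, and hence it too is doubly transitive.

In view of Proposition~\ref{prop:matched}, it remains to exclude the design of Lemma~\ref{lema:design}. We go through Theorem~\ref{theo:kantor}. Powers of $4$ are squares. For $(11,5,2)$, the number $\nu-\lambda$ is not a square. If $N=176$, then $K$ induces at least the alternating group on $\Delta_1$, and this group preserves no such design.

So the design comes from a projective space of dimension $r-1\geq2$ over a field with $q$ elements, of characteristic $p$. Then $N\equiv\nu\equiv1\pmod p$ and $\delta^2=q^{r-2}$, so $p\mid\delta$. The element $\sigma_0$ induces a collineation. By Theorem~\ref{theo:muller}, either $2b=N$, or $b=14$ and $p=2$. In both cases $b\not\equiv1\pmod p$. Reducing \eqref{eq:trace} modulo $p$ now shows that $\epsilon_+(g)=1$ for every $g$ with $\bar g=x$. Thus a point of $\Delta_1\cap\Omega_+$ is incident with all $a$ points of $\Delta_x\cap\Omega_+$, and $a\le\nu$. But $\nu<N/2=a$ in the first case, and $\nu=5<7=a$ in the second.
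\end{proof}

The degrees excluded in (b) are all needed. Counterexamples whose only indecomposable right factor has degree $4$, $9$ or $10$ are given in \cite[\S5]{ABC} and \cite{PPZ}. The following family covers every square from $9$ on. Its monodromy groups belong to the product action series of \cite{Mul}.

\begin{prop}
Let $r\ge3$ and $f(X)=X(1-X)^{r-1}$. Let $X_1,X_2$ be the roots of
\[
X^2-(1+z^{r-1}-z^{-1})X+z^{r-1}.
\]
Then $P=f(X_1)+f(X_2)$ is a proper, reduced, indecomposable Laurent polynomial of degree $r^2$. The Laurent polynomial $Q=z^{r-1}+(r-1)z^{-1}$ satisfies \eqref{A} but not \eqref{C}.
\end{prop}

\begin{proof}
Being symmetric in $X_1,X_2$, the function $P$ is a Laurent polynomial. We have $X_1X_2=z^{r-1}$ and $(1-X_1)(1-X_2)=1/z$, so $f(X_1)f(X_2)=1$. Hence the fiber of $P$ over a generic value $u+1/u$ is in bijection with the $r^2$ pairs satisfying $f(X_1)=u$ and $f(X_2)=1/u$.

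The finite critical values of $f$ are $0$ and $c=f(1/r)\in(0,1)$. They give an $(r-1)$-cycle and a transposition, so $f$ has the full symmetric group as monodromy group. A loop of $u$ around $c$ acts as a transposition on $X_1$ and trivially on $X_2$. A path from $u$ to $1/u$ exchanges the two coordinates. So $G_P$ is the wreath product of the symmetric groups of degrees $r$ and $2$ in its product action, which is primitive for $r\geq3$. Thus $P$ is indecomposable as a rational function.

Near $z=0$ we may label the roots so that $X_1$ has a simple pole and $X_2$ vanishes. Then $u=f(X_1)$ has a pole of order $r$. So does $P$, which is therefore proper, and reduced by indecomposability. Moreover, $X_2$ is a holomorphic function of $1/u$, since $f'(0)\ne0$.

Put $h(X)=rX-r+1$. Then $h(X_1)h(X_2)=rQ-r+1$. Near $z=0$ the form $h(X_1)h(X_2)\,d(P^k)$ equals $h(X_1)\varphi(u)\,du$, with $\varphi$ meromorphic at $u=\infty$. The sum of $h$ over the roots of $f(X)=u$ is zero, so this form has zero residue. Integration by parts gives \eqref{A}. Finally, $Q$ has degree $r<r^2$, so it is not a polynomial in $P$.
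\end{proof}

\section{Trigonometric polynomials with real coefficients}

Let $P$ be reduced and real on the unit circle, so that $P(1/\bar z)=\overline{P(z)}$ and $n=m$. The map $\tau(z)=1/\bar z$ is an involution of $\Omega$ which exchanges the sides. It sends the lifts of a loop to the lifts of the conjugate loop. Hence it normalizes $G_P$, and $\tau\sigma\tau=\sigma^{-1}$. We do not assume that $\tau$ belongs to $G_P$, and work instead with $G=\langle G_P,\tau\rangle$. The elements of $C\tau$ are involutions, and any two points on opposite sides are exchanged by one of them.

\begin{lema}\label{lema:real}
The group $G$ is admissible and balanced. Each block of a system is preserved by some element of $C\tau$.
\end{lema}

\begin{proof}
Since $\tau v=-v$ and $\tau$ normalizes $G_P$, the space $V$ is $G$-invariant. Let $\Delta$ be a block of a system with $d$ blocks. It is the union of the $\langle\sigma^d\rangle$-orbits of two points on opposite sides. The element $\tau'\in C\tau$ exchanging these points preserves $\Delta$, and $\tau'g\Delta=g^{-1}\Delta$ for $g\in C$. So $G$ preserves the system and is admissible.

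Every $G$-orbit of pairs of distinct points contains a pair on opposite sides. Otherwise the connected components of the corresponding graph would form a system contradicting Lemma~\ref{lema:systems}. Such a pair is reversed by an element of $C\tau$, so every orbit is symmetric. For $g\in C$, the orbit of $(\omega,g\omega)$ contains $(\tau\omega,g^{-1}\tau\omega)$, and hence also $(\omega',g\omega')$ with $\omega'=g^{-1}\tau\omega$. The points $\omega$ and $\omega'$ are on opposite sides, and $C$ is transitive on each side. So $G$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} under hypothesis (a)]
Again it suffices to prove \eqref{C*}. By Theorem~\ref{theo:even} and Lemma~\ref{lema:minimal}, we may assume that there is only one minimal system $\B$, and that $N=2a\geq4$. We use the notation of Section~\ref{sec:main}. After replacing $\tau$ by another element of $C\tau$, we have $\tau\Delta_1=\Delta_1$. Then $\langle\sigma_0,\tau\rangle$ acts on $\Delta_1$ as a regular dihedral group.

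\emph{Case $N>4$.} The stabilizer of $\Delta_1$ is doubly transitive on it by Theorem~\ref{theo:SW}. So $K$ is primitive on $\Delta_1$ by Lemma~\ref{lema:normal}, and $\langle K,\tau\rangle$ is doubly transitive on $\Delta_1$ by Theorem~\ref{theo:SW}. The group $K$ is transitive on $\Delta_1$ and has index at most two in $\langle K,\tau\rangle$. Hence a point stabilizer in $K$ has either one orbit, or two orbits of equal length, on the other $N-1$ points. As $N-1$ is odd, $K$ is doubly transitive. Propositions~\ref{prop:balanced} and~\ref{prop:matched} now give \eqref{C*}.

\emph{Case $N=4$.} We show that $V=S$. Suppose not, and take $\pi$ from Lemma~\ref{lema:monomial}.

Both $\sigma_0$ and $\tau$ act on $\Delta_1$ as double transpositions, so they fix its three halvings. We can therefore label the halvings of $\Delta_x$ as $(x,i)$, $i=0,1,2$, in such a way that
\[
g(x,i)=(\bar gx,i)\quad(g\in C),\qquad \tau(x,i)=(x^{-1},i),\qquad u_{x,0}=v_x .
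\]
The element $\sigma_0$ fixes $u_{x,0}$ and negates $u_{x,1}$ and $u_{x,2}$. So $\pi u_{x,0}$ is orthogonal to $\pi u_{y,1}$ and $\pi u_{y,2}$ for all $x,y$. The stabilizer of a block contains an element permuting its three halvings cyclically. It follows that $\pi u_{x,0},\pi u_{x,1},\pi u_{x,2}$ are pairwise orthogonal. They are nonzero by transitivity.

Call two halvings $\alpha,\beta$ equivalent if $\pi u_\alpha=\pm\pi u_\beta$. This relation is $G$-invariant, and its classes have a common size $\ell>1$. The class of $(1,0)$ is $L\times\{0\}$, where $L$ is the subgroup of $Z$ of order $\ell$. Let $L_1$ be the stabilizer in $Z$ of the class of $(1,1)$. This class is either $L_1\times\{1\}$, or
\[
(L_1\times\{1\})\cup(yL_1\times\{2\})\qquad\text{with }y\notin L_1 .
\]
In the second case $y^{-1}L_1=yL_1$, because $\tau$ fixes $(1,1)$, and so $L_1\cup yL_1$ is a subgroup. In both cases the class projects onto a subgroup of $Z$ of order $\ell$. Since $Z$ is cyclic, this subgroup is $L$. The same argument applies to $(1,2)$. So for $1\ne x\in L$, the three vectors $\pi u_{x,i}$ coincide, up to order and signs, with the three vectors $\pi u_{1,i}$.

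For $\omega\in\Delta_y$ we have
\[
\pi e_\omega=\tfrac14\sum_{i=0}^2u_{y,i}(\omega)\,\pi u_{y,i}.
\]
The four points of a block give four distinct triples of signs with the same product, that is, one triple from each opposite pair. Consider the $G$-invariant equivalence relation $\pi e_\omega=\pm\pi e_{\omega'}$. It relates no two distinct points of $\Delta_1$, but it relates each of them to a point of $\Delta_x$. Its classes thus form a system not refined by $\B$. This is impossible, since $\B$ is the only minimal system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:real}]
The Laurent polynomial attached to $P$ is proper, reduced and real on the unit circle. By \cite[Theorem~2.1]{Ptrig}, every right factor of such a Laurent polynomial is equivalent to one that is real on the unit circle. A real right factor of trigonometric degree one is equivalent to some $\cos(\theta-\theta_0)$, and $P$ has this factor exactly when it is symmetric about $\theta_0$.

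In case (1) there is therefore a single indecomposable right factor. Every right factor is a polynomial in it, so it is the right factor of least degree.

Now let $P$ be even, so that $\cos\theta$ is a right factor and $\iota$ is the map $\theta\mapsto-\theta$. Suppose there is a second indecomposable right factor $W$. By Lemma~\ref{lema:minimal}, $W(-\theta)$ is equivalent to $W(\theta)$ but not equal to it. Hence $W(-\theta)=c-W(\theta)$, and we may subtract $c/2$ to make $W$ odd. Conversely, an odd right factor is not a polynomial in $\cos\theta$, so it is a polynomial in a second indecomposable right factor. Thus the indecomposable right factors are $\cos\theta$ alone in case (2), and $\cos\theta$ and $W$ in case (3).

The result now follows from Theorem~\ref{theo:main}(a). The polynomials $Q_i$ can be made real by taking real parts.
\end{proof}

\begin{rema}
Two summands are needed in case (3), as was first shown by Pakovich \cite{Pweak}. For instance, take $W=\sin\theta+\sin2\theta$ and $P=W^2$. The solution $Q=\cos\theta+W$ is a polynomial neither in $\cos\theta$ nor in $W$.
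\end{rema}

We end by returning to the Abel equation.

\begin{coro}
Let $P$ have minimal period $2\pi$ and fall under case (1) or (2) of Theorem~\ref{theo:real}. This holds, for example, whenever its trigonometric degree is odd. If \eqref{eq:abel} has a center to first order in $\epsilon$, then it has a center for every $\epsilon$.
\end{coro}

\begin{proof}
In case (3), $P$ is an even polynomial in $W$ and so has even degree. In the other cases, \eqref{eq:trig} gives $P=F(W)$ and $Q=R(W)$ with the same trigonometric polynomial $W$. The small solutions of \eqref{eq:abel} are then $y=Y(W(\theta))$, where $Y'=F'Y^2+\epsilon R'Y^3$, and these are periodic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} A. \'Alvarez, J. L. Bravo, C. Christopher, \emph{On the trigonometric moment problem}, Ergodic Theory Dynam. Systems 34 (2014), 1--20. Numbering as in arXiv:1108.0172.

\bibitem{BFY} M. Briskin, J.-P. Fran\c{c}oise, Y. Yomdin, \emph{Center conditions, compositions of polynomials and moments on algebraic curves}, Ergodic Theory Dynam. Systems 19 (1999), 1201--1220.

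\bibitem{BPY} M. Briskin, F. Pakovich, Y. Yomdin, \emph{Parametric center-focus problem for Abel equation}, arXiv:1312.1609.

\bibitem{Che} L. Cherkas, \emph{Number of limit cycles of an autonomous second-order system}, Differentsial'nye Uravneniya 12 (1976), 944--946.

\bibitem{Kan} W. M. Kantor, \emph{Classification of 2-transitive symmetric designs}, Graphs Combin. 1 (1985), 165--166.

\bibitem{Ma} S. L. Ma, \emph{Polynomial addition sets}, Ph.D. thesis, University of Hong Kong, 1985.

\bibitem{Mul} P. M\"uller, \emph{Permutation groups with a cyclic two-orbits subgroup and monodromy groups of Laurent polynomials}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 369--438. Numbering as in arXiv:math/0110060.

\bibitem{Pdec} F. Pakovich, \emph{Prime and composite Laurent polynomials}, Bull. Sci. Math. 133 (2009), 693--732.

\bibitem{Prat} F. Pakovich, \emph{On rational functions orthogonal to all powers of a given rational function on a curve}, Mosc. Math. J. 13 (2013), 693--731.

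\bibitem{Pweak} F. Pakovich, \emph{Weak and strong composition conditions for the Abel differential equation}, Bull. Sci. Math. 138 (2014), 993--998.

\bibitem{Ptrig} F. Pakovich, \emph{On decompositions of trigonometric polynomials}, Israel J. Math. 217 (2017), 337--353. Numbering as in arXiv:1307.5594.

\bibitem{PM} F. Pakovich, M. Muzychuk, \emph{Solution of the polynomial moment problem}, Proc. Lond. Math. Soc. 99 (2009), 633--657.

\bibitem{PPZ} F. Pakovich, C. Pech, A. Zvonkin, \emph{Laurent polynomial moment problem: a case study}, arXiv:0910.2691.

\bibitem{Wie} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\bibitem{Zie} M. Zieve, \emph{Decompositions of Laurent polynomials}, arXiv:0710.1902.

\end{thebibliography}

\end{document}
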